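# The Sharp Bogomol'nyi Bound For Dyonic Dilaton Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the least energy compatible with given electric and magnetic charges in four-dimensional Einstein/Maxwell/dilaton theory, for every value of the dilaton coupling $b$. For $|b|\le1$ it is the mass of the extreme dyonic black hole, although this solution does not saturate the known spinorial bound. For $|b|\ge1$ it is $(|Q|+|P|)/\sqrt{1+b^2}$. The bound holds for initial data with no symmetry, arbitrary extrinsic curvature, any number of black holes, and charged matter obeying its local form. It is strictly stronger than the bound of Gibbons, Kastor, London, Townsend and Traschen whenever $bQP\neq0$, and it cannot be improved, even in the absence of matter.

## 1. Introduction

A Bogomol'nyi bound identifies the ground states of a theory in those charge sectors where it can be saturated. In Einstein/Maxwell theory this is every sector: Witten's spinor method [1] gives $M\ge\sqrt{Q^2+P^2}$ [2], with equality for extreme black holes. Gibbons, Kastor, London, Townsend and Traschen [3] included a dilaton with arbitrary coupling $b$, and found

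$$M\ge\frac{\sqrt{Q^2+P^2}}{\sqrt{1+b^2}}\ .\tag{1.1}$$

Their self-gravitating monopoles saturate (1.1), as do extreme black holes with one kind of charge. Extreme dyons do not. Nozawa [4] traced this to a failure of the integrability conditions for the Killing spinor equations when $F\wedge F\neq0$.

Rasheed [5] proposed a stronger formula, but it does not give the extreme dyon mass for general $b$ [6]. Cremonini, Cvetič, Pope and Saha [7] found an ordinary differential equation for that mass. They argued that unlike extreme dyons attract for $|b|<1$ and repel for $|b|>1$, and Zhou [8] has proved this. The associated 'fake superpotential' bounds the mass of static, spherically symmetric solutions [9]. For general configurations, as far as we know, (1.1) has remained the best bound. The recent mass-charge inequalities of [10,11] do not treat the dilaton coupling.

Here we prove that the ADM energy satisfies

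$$E\ge\mathcal M(Q,P)\equiv\begin{cases}\text{the extreme dyon mass},&|b|\le1,\\[3pt] \dfrac{|Q|+|P|}{\sqrt{1+b^2}},&|b|\ge1,\end{cases}\tag{1.2}$$

and that $\mathcal M$ is the exact infimum of $E$ for all $b$, $Q$ and $P$. At $|Q|=|P|$ this improves (1.1) by the factor $\min(\sqrt{1+b^2},\sqrt2)$.

In place of a Killing spinor we use a pair of trial potentials, electric and magnetic, which depend on the dilaton and on an auxiliary redshift factor. The redshift factor is found together with the solution of an equation of Jang type [12], in the warped geometry of Bray and Khuri [13]. Coupling a graph to a second unknown in this way is an established idea. Khuri and Weinstein [14] studied a Dirac/Jang system for the Einstein/Maxwell bound, and simultaneous graph and conformal deformations appear in recent work on the Penrose inequality [11]. Conformal reductions for a fixed vector field are given in [10]. We use no result from [10,11,14]. Our system is arranged so that the Poynting term becomes a total derivative, and so that no derivative of the redshift factor enters the Jang equation.

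In Section 2 we state the hypotheses and define $\mathcal M$ precisely. The potentials are constructed in Section 3 and the coupled system in Section 4. In Section 5 we derive the bound, and in Section 6 we show that it is sharp. The existence of solutions to the coupled system is proved in an appendix.

## 2. Initial Data For Einstein/Maxwell/Dilaton Theory

We set $G=1$ and take the action of [3],

$$S=\frac1{4\pi}\int d^4x\sqrt{-g}\left[\tfrac14R-\tfrac14e^{2b\sigma}F^2-\tfrac12(\partial\sigma)^2\right]+S_{matter}\ .\tag{2.1}$$

The case $b=0$ is that of [2], and $\sigma\to-\sigma$ reverses the sign of $b$, so we take $b>0$.

Let $\Sigma$ be a connected oriented 3-manifold which is the union of a compact set and one asymptotically flat end. It may have a boundary. It carries a metric $g$, an extrinsic curvature $K$, the dilaton $\sigma$ and its normal derivative $\dot\sigma$, the electric displacement $D$ and the magnetic field $B$, all smooth. With $\tilde D=e^{-b\sigma}D$ and $\tilde B=e^{b\sigma}B$, the constraints are

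$$\begin{aligned}
\mu&\equiv\tfrac12\left(R+({\rm tr}K)^2-|K|^2\right)=|\tilde D|^2+|\tilde B|^2+|\nabla\sigma|^2+\dot\sigma^2+8\pi\rho\ ,\\
J&\equiv{\rm div}\left(K-({\rm tr}K)g\right)=2\tilde D\times\tilde B-2\dot\sigma\nabla\sigma+8\pi j\ ,\\
{\rm div}\,D&=4\pi\rho_e\ ,\qquad{\rm div}\,B=4\pi\rho_m\ .
\end{aligned}\tag{2.2}$$

These define the matter densities $\rho,j,\rho_e,\rho_m$. The fluxes of $D$ and $B$ at infinity are $4\pi Q$ and $4\pi P$.

To define $\mathcal M$ for $b<1$, consider

$$\theta'=b\tanh(2bx)\cot\theta-1\ ,\qquad\theta(0)=0\ ,\tag{2.3}$$

with $0<\theta<\pi/2$ for $x>0$. There is a unique solution, and it obeys

$$\eta_-\equiv\frac{b\sinh2bx}{\cosh2bx+b}\le\tan\theta\le b\tanh2bx\equiv\eta_+\ ,\qquad\text{i.e.}\quad0\le\theta'\cosh2bx\le b\ .\tag{2.4}$$

This is contained in [8], but there is a short direct proof. The equation for $\eta=\tan\theta$ is $\eta'=(1+\eta^2)(\eta_+/\eta-1)$. At $\eta=\eta_+$ its right hand side is $0<\eta_+'$. At $\eta=\eta_-$ it exceeds $\eta_-'$ by $b(1-b^2)\cosh2bx/(\cosh2bx+b)^2>0$. Solutions starting between $\eta_\pm$ at $x=1/n$ therefore stay there, and a subsequence converges as $n\to\infty$. Uniqueness holds because the right hand side of (2.3) decreases with $\theta$.

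Extend $\theta$ to an odd function and set

$$\mathcal M(Q,P)=\sqrt{Q^2+P^2}\,\cos\theta(x)\ ,\qquad e^{2bx}=|P/Q|\ .\tag{2.5}$$

By (2.4) this extends continuously to $QP=0$, where it agrees with (1.1). It also satisfies the explicit estimate

$$\mathcal M^2\ge(Q^2+P^2)\left[1+b^2\Big(\frac{Q^2-P^2}{Q^2+P^2}\Big)^2\right]^{-1}.\tag{2.6}$$

Let $W(\sigma)=\mathcal M(e^{-b\sigma}Q,e^{b\sigma}P)$. Equation (2.3) gives $W'/W=\tan\theta(x+\sigma)$, and hence

$$W^2+W'^2=\mathcal V\equiv Q^2e^{-2b\sigma}+P^2e^{2b\sigma}\ .\tag{2.7}$$

This is the equation for the extreme dyon mass [7,8]. For $b\ge1$ we define $\mathcal M$ by the second line of (1.2). Then (2.7) still holds if $b=1$ or $QP=0$. In every case $|W'|\le bW$.

We call the data *admissible* if they satisfy three conditions. Here $r\ge1$ is a smooth function equal to the coordinate radius near infinity.

**(A)** For some $\gamma\in(\frac12,1)$, the fields $g-\delta$ and $\sigma$ are $O(r^{-\gamma})$, and $K,\dot\sigma,D,B$ are $O(r^{-1-\gamma})$. Each derivative gains a power of $r^{-1}$. The densities $\mu,\rho_e,\rho_m$ are integrable.

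**(B)** Each component of $\partial\Sigma$ is weakly future or past trapped. That is, $H+{\rm tr}_\partial K\le0$ throughout it or $H-{\rm tr}_\partial K\le0$ throughout it, where $H$ is the mean curvature for the normal $\nu$ pointing into $\Sigma$.

**(C)** The matter obeys the local form of the bound,

$$m\equiv8\pi\Big(\rho-\sqrt{|j|^2+\mathcal M(e^{-b\sigma}\rho_e,e^{b\sigma}\rho_m)^2}\Big)\ge0\ .\tag{2.8}$$

For $\rho_m=0$, condition (C) is the normal component of the condition imposed on the matter in [3]. Further asymptotically flat ends are allowed, since a large sphere in such an end satisfies (B).

Our result is the following.

*All admissible data satisfy $E\ge\mathcal M(Q,P)$. For every $b$, $Q$ and $P$ there are admissible data without matter whose energy is arbitrarily close to $\mathcal M(Q,P)$.*

On a slice with zero ADM momentum, $E$ is the mass $M$. If the spacetime contains admissible slices asymptotic to every inertial frame, minimising over frames gives $M\ge\mathcal M$. We do not address the existence of such boosted slices.

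## 3. Trial Potentials For Arbitrary Dilaton Coupling

We need two continuous functions $f(\phi,\sigma)$ and $h(\phi,\sigma)$ on the strip $0\le\phi\le1$, vanishing at $\phi=0$ and locally Lipschitz for $\phi>0$, such that

$$e^{2b\sigma}df^2+e^{-2b\sigma}dh^2\le d\phi^2+\phi^2d\sigma^2\quad\text{almost everywhere},\tag{3.1}$$

$$|Q'f+P'h|\le\phi\,\mathcal M(e^{-b\sigma}Q',e^{b\sigma}P')\quad\text{for all }Q',P',\tag{3.2}$$

$$Qf(1,0)+Ph(1,0)=\mathcal M(Q,P)\ .\tag{3.3}$$

The signs of $f$ and $h$ can be changed independently, so we may suppose $Q,P\ge0$.

**The case $b<1$.** If $P=0$, take $f=\phi e^{-b\sigma}/\sqrt{1+b^2}$ and $h=0$, and similarly if $Q=0$. Then (3.1) is the Cauchy-Schwarz inequality. Otherwise take

$$f=\frac\phi{2Q}\Big(W-\frac{W'}b\Big)\ ,\qquad h=\frac\phi{2P}\Big(W+\frac{W'}b\Big)\ .\tag{3.4}$$

Then $Qf+Ph=\phi W$, which gives (3.3). Let $\mathsf N$ be the $2\times2$ matrix that takes $(d\phi,\phi\,d\sigma)$ to $(e^{b\sigma}df,e^{-b\sigma}dh)$. Using (2.7) and its derivative, we find

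$$\mathsf N\binom W{W'}=\binom{Qe^{-b\sigma}}{Pe^{b\sigma}}\ ,\qquad\mathsf N^T\binom{Qe^{-b\sigma}}{Pe^{b\sigma}}=\binom W{W'}\ .$$

One singular value of $\mathsf N$ is therefore 1. By (2.4) the other is

$$|\det\mathsf N|=\frac{|WW''-W'^2|}{2bQP}=\frac1b\,\theta'(x+\sigma)\cosh2b(x+\sigma)\le1\ .$$

This proves (3.1).

For (3.2), let $W_*$ be the function $W$ for charges $Q',P'$, both non-zero. Follow the curve $\phi\,d\sigma/d\phi=W_*'/W_*$ down to $\phi=0$. Along it $\sigma$ moves towards the minimum of $W_*$, and so stays bounded. By (3.1) and (2.7),

$$\Big|\frac d{d\phi}(Q'f+P'h)\Big|\le\frac{W_*^2+W_*'^2}{W_*}=\frac d{d\phi}(\phi W_*)\ .$$

Integration gives (3.2), and the case $Q'P'=0$ follows by continuity.

**The case $b\ge1$.** Put $U=\ln\phi\le0$, $\varrho=\sqrt{U^2+\sigma^2}$ and $c_b=(1+b^2)^{-1/2}$. Define

$$(F_1,F_2)=\begin{cases}(-\varrho,\,0),&\sigma\ge|U|,\\ \frac1{\sqrt2}(U-\sigma,\ U+\sigma),&|\sigma|\le|U|,\\ (0,\,-\varrho),&\sigma\le-|U|.\end{cases}\tag{3.5}$$

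This map is continuous, and $dF_1^2+dF_2^2\le dU^2+d\sigma^2$.

We also have $F_1\le c_b(U-b\sigma)$. In the first region this is the Cauchy-Schwarz inequality. In the third it holds because $b\ge1$. In the second it is a linear inequality which holds on both edges. By symmetry $F_2\le c_b(U+b\sigma)$. The functions

$$f=c_b\,e^{F_1/c_b}\ ,\qquad h=c_b\,e^{F_2/c_b}\tag{3.6}$$

therefore obey $e^{b\sigma}f\le c_b\phi$ and $e^{-b\sigma}h\le c_b\phi$, which gives (3.2). Since $df=f\,dF_1/c_b$ and $dh=h\,dF_2/c_b$, the same inequalities give (3.1). Finally $f(1,0)=h(1,0)=c_b$, which is (3.3).

**Smoothing.** Fix a compact range of $\sigma$ and a small $\epsilon>0$. Replace the argument $\phi$ by $\zeta(\phi)=\max(0,\,1-2\epsilon-|\phi-1|)$. Since $|\zeta'|\le1$ and $\zeta\le\phi$, conditions (3.1) and (3.2) now hold for all $\phi>0$.

Next convolve with a narrow symmetric mollifier and multiply by $1-\epsilon$. Both conditions are convex in $(f,h)$, and their coefficients change by factors close to 1 across the mollifier, so they persist in the chosen range. From now on $f$ and $h$ denote these smooth functions. They vanish unless $\epsilon<\phi<2$, and (3.3) holds in the limit $\epsilon\to0$.

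We shall also need

$$\ell(\phi,\sigma)=\int_0^\phi(f_\phi h_\sigma-f_\sigma h_\phi)\,d\phi\ .\tag{3.7}$$

The integrand is odd about $\phi=1$, so $\ell$ too vanishes unless $\epsilon<\phi<2$.

## 4. A Coupled Jang System

Let $\phi=e^U$ and $\tau$ be functions on $\Sigma$. Write $\nabla\tau=pn$ with $p\ge0$ and $|n|=1$, and define

$$N=\phi\sqrt{1+\phi^2p^2}\ ,\qquad w=\frac{\phi^2\nabla\tau}N=an\ ,\qquad\bar g=g+\phi^2d\tau^2\ ,\qquad\hat g=\phi^2\bar g\ .\tag{4.1}$$

Then $1-a^2=\phi^2/N^2$. The $\bar g$-norm of a one-form is $\|\alpha\|^2=|\alpha|^2-(w\cdot\alpha)^2$. The volume elements of $\bar g$ and $\hat g$ are $N/\phi$ and $N\phi^2$ times that of $g$. Unmarked norms and derivatives refer to $g$.

Introduce the vector fields

$$\mathcal C=fD+hB+\ell\,\nabla\tau\times\nabla\sigma\ ,\qquad Z=\phi\,(f_\phi D+h_\phi B)\ .\tag{4.2}$$

The flux of $\mathcal C$ will supply the charges. Its divergence is

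$${\rm div}\,\mathcal C=D\cdot\nabla f+B\cdot\nabla h-\nabla\tau\cdot(\nabla f\times\nabla h)+4\pi(f\rho_e+h\rho_m)\ .\tag{4.3}$$

**The energy density.** For any one-forms $\alpha$ and $\beta$, completing the square gives

$$|\tilde D|^2+|\tilde B|^2-2w\cdot(\tilde D\times\tilde B)\ge2\tilde D\cdot\alpha+2\tilde B\cdot\beta-\frac{\|\alpha\|^2+\|\beta\|^2+2w\cdot(\alpha\times\beta)}{1-a^2}\ .\tag{4.4}$$

To check this, take $n$ as the third axis. The left hand side then splits into $\tilde D_3^2+\tilde B_3^2$ and two $2\times2$ blocks with off-diagonal entries $\mp a$.

Choose $\alpha=e^{b\sigma}df/N$ and $\beta=e^{-b\sigma}dh/N$, and multiply by $N$. The term in $\alpha\times\beta$, which comes from the Poynting vector, becomes $-2\nabla\tau\cdot(\nabla f\times\nabla h)$. It has no definite sign, but it is exactly the term generated by $\ell$ in (4.3). By (3.1), the terms in $\|\alpha\|^2+\|\beta\|^2$ contribute at least $-N(\|dU\|^2+\|d\sigma\|^2)$.

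For the dilaton and the matter we have

$$|\nabla\sigma|^2+\dot\sigma^2+2\dot\sigma\,w\cdot\nabla\sigma\ge\|d\sigma\|^2\ ,\qquad8\pi\left[N(\rho-w\cdot j)-f\rho_e-h\rho_m\right]\ge Nm\ .$$

The second inequality follows from (3.2) and $a^2+\phi^2/N^2=1$. Adding these results, we obtain

$$N(\mu-w\cdot J)+N\|dU\|^2-2\,{\rm div}\,\mathcal C-Nm\ge0\ .$$

At a given point this holds for every value of $n\cdot\nabla U$, which enters only through $N(1-a^2)(n\cdot\nabla U)^2-2(n\cdot Z)(n\cdot\nabla U)$. The inequality therefore improves to

$$N(\mu-w\cdot J)+N\|dU\|^2-2\,{\rm div}\,\mathcal C\ge Nm+N(1-a^2)z^2\ ,\tag{4.5}$$

where

$$z=n\cdot\nabla U-\frac{n\cdot Z}{N(1-a^2)}\ ,\qquad az=w\cdot\nabla U-Z\cdot\nabla\tau\ .\tag{4.6}$$

**The curvature of $\hat g$.** We follow [13]. The graph of $\tau$ in the static spacetime $-\phi^2(dx^0)^2+\bar g$ has induced metric $g$. The Killing vector has lapse $N$ and shift $-Nw$ on it, so the extrinsic curvature of the graph is

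$$k_{ij}=\frac1N\nabla_{(i}(Nw_{j)})=\frac{\nabla_i\nabla_j\tau}\Omega+2w_{(i}\nabla_{j)}U\ ,\qquad\Omega=\sqrt{\phi^{-2}+p^2}\ .\tag{4.7}$$

Contract the Einstein tensor of this spacetime with the Killing vector and the unit normal. The Gauss and Codazzi equations give $\bar R=2(\mu_k-w\cdot J_k)$, where $\mu_k$ and $J_k$ are formed from $k$ as in (2.2).

For any symmetric tensor $K'$, set $\Theta=k-K'$. The product rule and (4.7) give

$$Nw\cdot(J_k-J_{K'})={\rm div}\big[N(\Theta w-({\rm tr}\Theta)w)\big]-N(\Theta^{ij}k_{ij}-{\rm tr}\Theta\,{\rm tr}k)\ .$$

Combining these relations with the conformal transformation law, we obtain

$$\begin{aligned}N\phi^2\big(\hat R+2\,\widehat{\rm div}\,q\big)={}&2N(\mu_{K'}-w\cdot J_{K'})+N\big(|\Theta|^2-({\rm tr}\Theta)^2\big)\\&+2N\|dU\|^2-4\,{\rm div}(\mathsf a\nabla\phi)\ ,\end{aligned}\tag{4.8}$$

where

$$q=\phi^{-2}\big(\Theta w-({\rm tr}\Theta)w\big)\ ,\qquad\mathsf a=\frac N\phi\,(g^{-1}-w\otimes w)\ .$$

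**The equations.** Let $t>0$ be a small constant, and put

$$s=t\tau\ ,\qquad K'=K+sg\ ,\qquad\chi=\frac1{1+8p^2}\ ,\qquad A=g^{-1}-8\chi\,\nabla\tau\otimes\nabla\tau\ .$$

The tensor $A$ has eigenvalue $\chi$ along $n$ and 1 in the transverse directions. We impose

$$\frac{A^{ij}\nabla_i\nabla_j\tau}\Omega+2\chi\,Z\cdot\nabla\tau=A^{ij}K_{ij}+(2+\chi)s\ ,\tag{4.9}$$

$${\rm div}(\mathsf a\nabla\phi-\mathcal C)=0\ .\tag{4.10}$$

Consider a solution with $\phi\le2$. We have

$$\mu_{K'}-w\cdot J_{K'}=\mu-w\cdot J+2s\,{\rm tr}K+3s^2+2w\cdot\nabla s\ ,$$

and the last term is non-negative. Let $T={\rm tr}\Theta-\Theta_{nn}$. By (4.6) and (4.7), equation (4.9) says that $T+\chi\Theta_{nn}=2\chi az$. Hence

$$\begin{aligned}|\Theta|^2-({\rm tr}\Theta)^2+2(1-a^2)z^2&\ge2|\Theta_{n\perp}|^2+\Big(\frac2\chi-\frac12\Big)T^2-4aTz+2(1-a^2)z^2\\&\ge2|\Theta_{n\perp}|^2+\frac{2a^2T^2}{1-a^2}\ \ge\ 2\phi^2|q|^2_{\hat g}\ .\end{aligned}$$

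In the second step we minimised over $z$ and used $2/\chi-\frac12\ge16p^2\ge4\phi^2p^2=4a^2/(1-a^2)$. In the third we used $\phi^2|q|_{\hat g}^2=a^2|\Theta_{n\perp}|^2+a^2T^2/(1-a^2)$.

Inserting this result, (4.5) and (4.10) into (4.8), we arrive at

$$\hat R\ge2|q|^2_{\hat g}-2\,\widehat{\rm div}\,q+\frac{2\Gamma}{\phi^2}\ ,\qquad\Gamma=m+2s\,{\rm tr}K+3s^2\ .\tag{4.11}$$

The sign of $m$ has not been used so far.

## 5. The Sharp Energy Bound

**Strict inequalities.** We first make (B) and (C) strict, by a conformal change of the kind used in [15]. Choose a constant $c$ with $cr^{-1-\gamma}\ge|K|$, and solve

$$-\Delta v=cr^{-1-\gamma}\sqrt{|\nabla v|^2+r^{-2-2\gamma}}+r^{-\gamma-5/2}\ ,\qquad\partial_\nu v=-1\ ,\qquad v=O(r^{-\gamma})\ .\tag{5.1}$$

The Neumann Laplacian is invertible on weighted Hölder spaces with any decay rate in $(0,1)$, so (5.1) is a fixed point problem for a compact map on $C^{1,\alpha}_{-\gamma}$. An unbounded sequence of solutions of the Leray-Schauder homotopy would, after normalisation, subconverge to a non-zero decaying solution of $-\Delta v=\lambda cr^{-1-\gamma}|\nabla v|$, $\partial_\nu v=0$, with $0\le\lambda\le1$. The strong maximum principle and Hopf's lemma exclude this. So $v$ exists. It is smooth and positive, and $\Delta v$ is integrable.

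Put $u=1+\delta v$ with $\delta>0$, and replace $(g,K,\dot\sigma,D,B)$ by $(u^4g,u^2K,u^{-2}\dot\sigma,u^{-6}D,u^{-6}B)$. In orthonormal frames the new matter densities are

$$\begin{aligned}8\pi u^4\rho'&=8\pi\rho-4u^{-1}\Delta u+(1-u^{-4})(|\tilde D|^2+|\tilde B|^2)\ ,\\8\pi u^4j'&=8\pi j+4u^{-1}K\nabla u+2(1-u^{-4})\tilde D\times\tilde B\ ,\qquad u^4\rho'_{e,m}=u^{-2}\rho_{e,m}\ .\end{aligned}\tag{5.2}$$

It follows that $m'\ge4\delta u^{-5}r^{-\gamma-5/2}$. The boundary becomes strictly trapped, because $\partial_\nu u<0$. The charges are unchanged, and $E$ changes by $O(\delta)$. It therefore suffices to prove the bound when (B) is strict and $m$ exceeds a positive multiple of $r^{-\gamma-5/2}$.

**Filling in the boundary.** Attach a handlebody to each boundary component, and extend all the fields smoothly. The function $m$ may be negative in the handlebodies. Fix $\epsilon$, and choose the potentials of Section 3 for the range of the extended dilaton.

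We now modify $K$ inside the handlebodies, adapting a device from [16]. Consider a component with $H+{\rm tr}_\partial K<0$; the other case follows by reversing the signs of $K$ and $\tau$ in (4.9). Let $y$ be the signed distance from this component, positive in $\Sigma$. There are $y_0,c_0>0$ such that $H+{\rm tr}_\partial K\le-c_0$ on the level surfaces with $|y|\le y_0$. Subtract from $K$ a non-negative multiple of $g$, supported in the handlebody and equal to $\Lambda g$ beyond depth $y_0/2$. This preserves the last inequality. The constant $\Lambda$ will be fixed shortly.

In the Appendix we show that, for each $t>0$, equations (4.9) and (4.10) have a smooth solution on the filled manifold with these properties:

- $\epsilon\le\phi\le2$;
- $\tau$ and all its derivatives are $O(r^{-1-\gamma})$;
- $\phi-1\in C^{2,\alpha}_{-\gamma}$, and $\Delta\phi$ is integrable.

Thus $\hat g$ is complete and asymptotically flat, $\hat R$ is integrable, and $q=O(r^{-2-2\gamma})$. Integrating (4.10), we find that the ADM energy of $\hat g$ is

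$$\hat E=E-\frac1{4\pi}\oint_\infty\partial_r\phi=E-Qf(1,0)-Ph(1,0)\ .\tag{5.3}$$

It remains to show that $\hat E\ge0$ for small $t$.

**Estimates for $s$.** We need three estimates with constants independent of $t$.

(i) At an extremum of $\tau$ we have $\nabla\tau=0$, so (4.9) gives $|s|\le s_1\equiv1+\frac13\sup|{\rm tr}K|$.

(ii) For some $r_0$, we have $|s|\le s_1(r_0/r)^{1/2}$ when $r\ge r_0$. Indeed, suppose $s-s_1(r_0/r)^{1/2}$ had a positive maximum there. For large $r_0$ we would have, at that point,

$$A^{ij}\nabla_i\nabla_j\tau\le-\frac pr\Big(2-\frac32\chi+o(1)\Big)\le-\frac p{4r}\ .$$

Since $\Omega\le\epsilon^{-1}\sqrt{1+p^2}$ and $Z=O(r^{-1-\gamma})$, the left hand side of (4.9) would be negative. The right hand side is at least $2s-3|K|>0$, a contradiction. The same argument applies to $-s$.

(iii) For large $\Lambda$ and small $t$, we have $|s|\ge c_0/8$ in the handlebodies. First let $x_0$ lie at depth at least $y_0$, and fix $r_*<y_0/2$ below the injectivity radius. The function

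$$\tau-\sqrt{r_*^2-{\rm dist}(x_0,\cdot)^2}$$

has an interior minimum on the ball of radius $r_*$, because the square root has infinite slope at the rim. At the minimum, $\nabla_n\nabla_n\tau\ge-(1+p^2)^{3/2}/r_*$, and the transverse second derivatives are at least $-C(1+p^2)^{1/2}$. Since $\Omega\ge\frac12\sqrt{1+p^2}$, the left hand side of (4.9) is bounded below there, independently of $t$ and $\Lambda$. Hence $s\ge\Lambda-C$ at the minimum, and so also at $x_0$. We fix $\Lambda$ so that $s(x_0)\ge c_0/4$.

For the collar $|y|\le y_0$, choose a smooth function $\underline s(y)$ with negative derivative, and with values $c_0/4$, $c_0/8$, $-s_1$ at $y=-y_0,0,y_0$. A negative minimum of $s-\underline s$ would be interior, with $\nabla\tau=\underline s'\nabla y/t$. Equation (4.9) would then give

$$2s\ge-(H+{\rm tr}_\partial K)-O(t)\ge c_0-O(t)\ ,$$

which contradicts $s<c_0/4$ for small $t$. This proves (iii).

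**Positivity of $\hat E$.** Following Brendle and Wang [17], we keep $t>0$ and shield the region where $\Gamma$ may be negative. We use the spinorial form of the shielding argument [18].

We have $\Gamma\ge m-\frac13({\rm tr}K)^2$, so $\Gamma$ is bounded below independently of $t$. Moreover $({\rm tr}K)^2=o(m)$ at infinity, since $\gamma>\frac12$. There is therefore an $s_0\in(0,c_0/8)$, independent of $t$, such that $\Gamma\ge m/2>0$ wherever $|s|\le s_0$. By (iii), all such points lie in $\Sigma$.

Let $\kappa$ be a fixed smooth function of $s$ which vanishes for $|s|\le s_0/2$ and equals a large constant for $|s|\ge s_0$. By (ii), $\kappa$ is supported in a compact set independent of $t$. Also $|d\tau|_{\hat g}\le\epsilon^{-2}$, so $|d\kappa|_{\hat g}=O(t)$. For small $t$, (4.11) therefore implies

$$\hat R+4\kappa^2-4|d\kappa|_{\hat g}\ge2|q|_{\hat g}^2-2\,\widehat{\rm div}\,q\tag{5.4}$$

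everywhere.

Let $\mathcal D$ be the self-adjoint Dirac operator of $\hat g$, and let $\psi$ be a spinor equal to a constant $\psi_\infty$ near infinity. Witten's identity [1] and (5.4) give, with all quantities referred to $\hat g$,

$$\begin{aligned}4\pi\hat E|\psi_\infty|^2+\int|(\mathcal D\pm i\kappa)\psi|^2&\ge\int\Big[|\nabla\psi|^2+\big(\tfrac14\hat R+\kappa^2-|d\kappa|\big)|\psi|^2\Big]\\&\ge\int\Big[|\nabla\psi|^2+\tfrac12|q|^2|\psi|^2+{\rm Re}\langle\nabla_q\psi,\psi\rangle\Big]\ \ge\ \tfrac12\int|\nabla\psi|^2\ .\end{aligned}\tag{5.5}$$

Take first $\psi_\infty=0$. Then (5.5) shows that $\mathcal D\pm i\kappa$ are injective, with closed range in $L^2$, on the completion of the compactly supported spinors in the norm $\|\nabla\psi\|_{L^2}$. An $L^2$ spinor orthogonal to the range of one operator is annihilated by the other. By elliptic regularity it belongs to this completion, and so it vanishes. We can therefore solve $(\mathcal D+i\kappa)\psi=0$ with $|\psi_\infty|=1$. Inequality (5.5) extends to this spinor by density, and gives $\hat E\ge0$.

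Using (5.3), and letting $\epsilon\to0$ and then $\delta\to0$, we conclude that

$$E\ge\mathcal M(Q,P)\ .\tag{5.6}$$

## 6. Configurations Of Least Energy

We now show that (5.6) is sharp; the case $Q=P=0$ is trivial. Take $\dot\sigma=0$ and

$$g=u^4\,d{\bf x}\cdot d{\bf x}\ ,\qquad K=u^{-2}K_0\ ,\qquad D=u^{-6}D_0\ ,\qquad B=u^{-6}B_0\ ,$$

with $K_0$ traceless. In this section norms and derivatives are Euclidean. The constraints say that $j=0$ if ${\rm div}K_0=2D_0\times B_0$, and that

$$8\pi\rho\,u^5=-4\Delta u-|\nabla\sigma|^2u-\big(e^{-2b\sigma}|D_0|^2+e^{2b\sigma}|B_0|^2\big)u^{-3}-\tfrac12|K_0|^2u^{-7}\ .\tag{6.1}$$

**One centre.** Suppose $b\le1$ or $QP=0$, so that (2.7) holds. Solve the usual first-order equations [8,9]

$$\frac{d(u^2)}{d\xi}=W\ ,\qquad\frac{d\sigma}{d\xi}=-\frac{W'}{u^2}\ ,\qquad u(0)=1\ ,\quad\sigma(0)=0\ .\tag{6.2}$$

Since $W$ does not increase along the flow and $|W'|\le bW$, the solution exists for all $\xi\ge0$, with $u^2\le1+W(0)\xi$. It is smooth, because $\sigma$ either stays at the minimum of $W$ or never reaches it.

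Let $\xi$ be a positive function on Euclidean space with $\xi\sim1/r$. Put $K_0=0$, $D_0=-Q\nabla\xi$ and $B_0=-P\nabla\xi$. The terms in $|\nabla\xi|^2$ cancel from (6.1), leaving

$$(\rho,\rho_e,\rho_m)=-\frac{\Delta\xi}{4\pi u^6}\,(W,Q,P)\ ,\qquad E=W(0)=\mathcal M(Q,P)\ .\tag{6.3}$$

If $\xi$ is the Newtonian potential of a smooth, non-negative, compactly supported density, these are admissible charged dust data which saturate the bound.

The choice $\xi=1/r$ gives the extreme black hole. To produce a trapped boundary, multiply $u$ by $1+\delta\Xi$, where $\Xi=\int_0^\xi u^{-2}d\xi$ is harmonic for $g$. By (5.2) the result has $\rho\ge0$ and $j=\rho_e=\rho_m=0$. Its energy is $\mathcal M+2\delta$.

Now $\Xi\ge\xi u^{-2}$, and $\Xi\to\infty$ as $r\to0$. The new area radius is $u^2(1+\delta\Xi)^2/\xi\ge\delta^2\Xi$, so it diverges as $r\to0$. Some sphere therefore has $H<0$, and its exterior is admissible.

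**Two centres.** For $b>1$ and $QP\neq0$, take two such exteriors with charges $(Q,0)$ and $(0,P)$. Apply (5.1) to each with $\gamma=\frac34$, so that $\rho_i$ exceeds a positive multiple of $r_i^{-13/4}$, where $r_i$ is the distance from the $i$th centre. Place the centres a distance $L$ apart. Set $u=u_1+u_2-1$ and $\sigma=\sigma_1+\sigma_2$, and keep the two Coulomb fields $D_0$ and $B_0$.

Both $D_0\times B_0$ and the errors made in (6.1) by this superposition are bounded by a constant times

$$r_1^{-2}r_2^{-2}+r_1^{-4}r_2^{-3/4}+r_2^{-4}r_1^{-3/4}\le CL^{-3/4}\big(r_1^{-13/4}+r_2^{-13/4}\big)\ .$$

Cut off $D_0\times B_0$ inside the excised balls, and solve ${\rm div}K_0=2D_0\times B_0$ with the Green's function of the flat conformal vector Laplacian. This gives $|K_0|\le CL^{-3/4}(r_1^{-2}+r_2^{-2})$. For large $L$, therefore, $\rho>0$, $j=0$, and both boundaries remain strictly trapped. The energy is $E_1+E_2$, which can be made arbitrarily close to $(|Q|+|P|)/\sqrt{1+b^2}$.

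**Removing the matter.** In both black hole constructions, $u\ge1$ is a supersolution of (6.1) with $\rho=0$. On each boundary sphere $u^3H=2u/r_i+4\partial_\nu u<0$, so $\partial_\nu u<0$. The constant 1 is then a subsolution for the same Neumann data. The method of sub- and supersolutions gives an exact solution $u_*$ with $1\le u_*\le u$ and $\partial_\nu u_*=\partial_\nu u$.

Passing from $u$ to $u_*$ raises neither the energy nor $u^3H$. Since $K_0$ is zero or arbitrarily small, the boundary stays trapped. Hence $\mathcal M(Q,P)$ is the infimum of the energy in pure Einstein/Maxwell/dilaton theory.

## 7. Conclusions

We have found the ground state energy of Einstein/Maxwell/dilaton theory in every charge sector. It agrees with the spinorial bound (1.1) when $bQP=0$, which includes the self-gravitating monopoles of [3]. In every other case it is strictly larger, so no admissible dyonic data at rest can come arbitrarily close to saturating (1.1) when $b\ne0$.

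For $|b|\le1$ the extreme dyon has the least energy for its charges, among all admissible configurations and not just static spherical ones. This is the property usually deduced from supersymmetry.

For $|b|>1$ the least energy is that of infinitely separated electric and magnetic extreme constituents. No admissible configuration of them has positive binding energy, however close or rapidly moving they are. This extends the long-range result of [7,8] to the strong field regime. For the Kaluza-Klein value $b=\sqrt3$ the bound reads $2E\ge|Q|+|P|$.

We have not classified the data that saturate the bound, since the limits taken in Section 5 lose this information. It would also be interesting to know which theories with several scalars admit potentials obeying the analogue of (3.1). The Poynting term may again be a total derivative in that setting, but the existence of the potentials is a separate question.

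## Appendix

We solve (4.9) and (4.10) on the filled manifold, for fixed $t$ and $\epsilon$, by the Leray-Schauder theorem. This theorem and the elliptic estimates quoted below can be found in [19].

**The fixed point map.** In $\Omega$ and $\mathsf a$, replace $\phi$ by a smooth truncation which takes values in $[\epsilon/2,3]$ and equals $\phi$ on $[\epsilon,2]$. Consider pairs $(\tau,\phi-1)\in C^{1,\alpha}\times C^{0,\alpha}$, with uniform unweighted norms. Define $\mathcal T(\tau,\phi-1)=(\tilde\tau,\tilde v)$ by the linear equations

$$A^{ij}\nabla_i\nabla_j\tilde\tau-\Omega(2+\chi)t\tilde\tau=\Omega\big(A^{ij}K_{ij}-2\chi Z\cdot\nabla\tau\big)\ ,\qquad{\rm div}(\mathsf a\nabla\tilde v)={\rm div}\,\mathcal C\ ,\tag{A.1}$$

with all coefficients evaluated on $(\tau,\phi)$.

On bounded sets both equations are uniformly elliptic, and $K$, $Z$ and $\mathcal C$ are $O(r^{-1-\gamma})$. The first has a strictly negative zeroth order coefficient, and so has a unique bounded solution. Comparison with a multiple of $(R_0^2+r^2)^{-(1+\gamma)/2}$, for large $R_0$, gives $\tilde\tau=O(r^{-1-\gamma})$.

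Since $\mathcal C\in L^2$, the second equation has a unique solution with $\nabla\tilde v\in L^2$ and $\tilde v\in L^6$. The local maximum estimate on balls of radius $r/2$ gives $\tilde v=O(r^{-1/2})$. Schauder estimates bound $(\tilde\tau,\tilde v)$ in $C^{2,\alpha}\times C^{1,\alpha}$. Together with the uniform decay, this shows that $\mathcal T$ is compact. It is continuous by uniqueness.

We must bound the fixed points of $\lambda\mathcal T$ for $0\le\lambda\le1$. These solve (4.9) and (4.10) with $K$, $Z$ and $\mathcal C$ multiplied by $\lambda$. Recall that $\mathcal C$ vanishes unless $\epsilon<\phi<2$. Testing (4.10) with the compactly supported functions $(\phi-2)_+$ and $(\epsilon-\phi)_+$ therefore gives $\epsilon\le\phi\le2$, so the truncation is inactive. As in Section 5, $|t\tau|\le s_1$.

**The gradient bound.** We use a two-point maximum principle of the Ishii-Lions type [20], which needs no control of $\nabla\phi$. For $p\ge1$, equation (4.9) reads

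$$\frac{\Delta_\perp\tau+\chi\,\tau_{nn}}p=\lambda({\rm tr}K-K_{nn})+2t\tau+O(1/p)\ ,\tag{A.2}$$

where $\Delta_\perp\tau$ is the trace of the Hessian transverse to $n$. For a large constant $L$, define

$$\omega(d)=Ld+L^{-1/2}\big(1-e^{-L^{3/2}d}\big)\ ,$$

so that $L\le\omega'\le2L$ and $\omega''=-L^{5/2}e^{-L^{3/2}d}$.

Suppose that $\tau(x)-\tau(x')-\omega(d)$ is somewhere positive, where $d={\rm dist}(x,x')$. Since $\tau$ decays, the supremum is attained, with $0<d\le2s_1/(tL)$. For large $L$ this is less than the injectivity radius. At both points $p=\omega'$, and $n$ is tangent to the geodesic from $x'$ to $x$.

Moving either point along the geodesic gives $\tau_{nn}(x)\le\omega''$ and $-\tau_{nn}(x')\le\omega''$. Moving both in parallel transverse directions, and using the second variation of length, gives

$$\Delta_\perp\tau(x)-\Delta_\perp\tau(x')\le C\omega'd\ .$$

The terms involving $K$ in (A.2) differ by at most $Cd$ between the two points. Also $\chi\ge1/(33L^2)$ and $\tau(x)-\tau(x')\ge Ld$. Subtracting the two copies of (A.2) therefore gives

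$$(2tL-C)\,d+\tfrac1{33}L^{-1/2}e^{-L^{3/2}d}\le\frac CL\ .$$

For $L\ge C/t$ the left hand side is at least $L^{-1/2}\min_{X\ge0}\big(tX+e^{-X}/33\big)$, and this minimum is positive. That is a contradiction for large $L$. Hence $|\nabla\tau|\le2L$, uniformly in $\lambda$.

**Regularity and decay.** Both equations are now uniformly elliptic. The De Giorgi-Nash estimate gives a Hölder bound on $\phi$. The quantity $A^{ij}\nabla_i\nabla_j\tau$ is bounded, and $A$ depends smoothly on position and $\nabla\tau$ alone. The interior Hölder gradient estimate ([19], Theorem 13.6) therefore gives a Hölder bound on $\nabla\tau$. Schauder estimates then bound the fixed points in $C^{1,\alpha}\times C^{0,\alpha}$. Thus $\mathcal T$ has a fixed point. By bootstrapping it is smooth, with all derivatives bounded.

Interior estimates on unit balls show that all derivatives of $\tau$ are $O(r^{-1-\gamma})$. Hence $\mathsf a-g^{-1}$ and $\ell\,\nabla\tau\times\nabla\sigma$ are $O(r^{-2-2\gamma})$, together with their derivatives. Rescaled interior estimates for (4.10) give $\phi-1\in C^{2,\alpha}_{-1/2}$. The equation then shows that $\Delta\phi\in C^{0,\alpha}_{-2-\gamma}$, so $\phi-1\in C^{2,\alpha}_{-\gamma}$. Finally,

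$$\Delta\phi=4\pi(f\rho_e+h\rho_m)+O(r^{-2-2\gamma})$$

is integrable. These are the properties used in Section 5.
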